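\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\QQ}{\mathbb Q}\newcommand{\ZZ}{\mathbb Z}\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}\newcommand{\bA}{\mathbb A}\newcommand{\bb}{\mathbf b}
\newcommand{\cO}{\mathcal O}\newcommand{\cR}{\mathcal R}\newcommand{\cL}{\mathcal L}
\newcommand{\Mb}{\overline{\mathcal M}}
\DeclareMathOperator{\Res}{Res}\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\Hom}{Hom}
\newtheorem{thm}{Theorem}\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}\newtheorem{ex}[thm]{Example}

\title[Quantum Chow ring of the moduli space of stable bundles]{The quantum Chow ring of the moduli space of stable bundles over a family of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a presentation of the quantum Chow ring of the moduli space of rank two stable bundles with fixed odd determinant, over any smooth family of pointed curves of genus $g\ge2$. For a single curve $\Sigma$, and in cohomology, this is the ring computed by Mu\~noz. We also prove that over $\ZZ[\frac12,e^{\pi i/4}]$ his ring is a product of $2g-1$ explicit deformations of the cohomology rings of symmetric products of $\Sigma$. Over $\CC$, all factors but the middle one are the Seiberg--Witten--Floer rings of $\Sigma\times S^1$.
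\end{abstract}

\maketitle

\section{Introduction}

Let $\pi\colon C\to S$ be a smooth projective family of curves of genus $g\ge2$, with a section $o$, over a smooth connected quasi-projective complex variety. Write $J\to S$ for the Jacobian, and $M\to S$ for the moduli space of rank two stable bundles with determinant $\Lambda=\cO(o)$. The fibre $M_\Sigma$ belonging to a curve $\Sigma$ is a Fano manifold of dimension $3g-3$ and index two. Products of $S$-schemes are taken over $S$. Chow groups have rational coefficients, and $A^*$ denotes either the Chow ring or rational singular cohomology.

Stable maps to the fibres of $M$ define a product on $QA^*(M)=A^*(M)[q]$, where $q$ has complex degree two:
\[
a*a'=\sum_{d\ge0}q^d\,\Phi_d(a,a'),\qquad
\Phi_d(a,a')=ev_{3*}\bigl(ev_1^*a\cdot ev_2^*a'\cap[\Mb_{0,3}(M/S,d)]^{vir}\bigr).
\]
It is commutative and associative at the level of correspondences \cite{Be}. It therefore extends to $A^*(T\times M)[q]$ for $T$ smooth over $S$, compatibly with pull-back and proper push-forward in $T$.

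When $S$ is a point and $A^*$ is cohomology, this is the ring $QH^*(M_\Sigma)$. Donaldson computed it for $g=2$ \cite{Do}, and a presentation for all $g$ was predicted in \cite{BJSV}. Mu\~noz \cite{M1} proved that presentation, using his computation \cite{M2} of the instanton Floer ring $HF^*(\Sigma\times S^1)$, and concluded that the two rings are isomorphic. They have $2g-1$ local factors, which agree with cohomology rings of symmetric products after passing to associated graded rings \cite{M2,M3}. These factors are compared with Seiberg--Witten--Floer homology in \cite{MW}, and with motivic and categorical decompositions in \cite{BGM}. For classical cycles on $M$, see \cite{dB,GS}.

We strengthen Mu\~noz's theorem in two ways. First, we extend it to algebraic cycles and to families (Theorem \ref{main}):
\[
QA^*(M)=A^*(J)[\alpha,\beta,q]/\cR .
\]
The ring $A^*(J)$ replaces the exterior algebra on the classes $\psi_i$. The relations are the coefficients of one series, built from the continued fraction
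\[
Y(X)=X^2-b-\cfrac{q^2}{(X+K)^2-b-\cfrac{q^2}{(X+2K)^2-b-\cdots}}\;,
\]
where $K$ is the relative canonical class of $C$. Applied to the moduli space of pointed curves, through a cover by level structures, this computes the quantum cohomology of $M_\Sigma$ equivariantly for the mapping class group. The dependence on $K$ is visible in the spectrum: the eigenvalue $4(g-1)$ of $\alpha*$ becomes $4(g-1)+\kappa_1/8-\kappa_2/128+\cdots$ in codimension less than $g-1$ (Theorem \ref{top}).

Second, for a single curve we determine the local factors as rings, and we do so integrally away from $2$ (Theorem \ref{split}). With $q=1$ and $R=\ZZ[\frac12,e^{\pi i/4}]$,
\[
QH^*(M_\Sigma;R)\cong\prod_{|k|\le g-1}V_{g-1-|k|}\otimes R ,
\]
where $V_d$ is an explicit deformation of $H^*(\Sym^d\Sigma)$. So the splitting persists in every odd characteristic, even when eigenvalues of $\alpha*$ collide. It fails at $2$. It follows that the non-central summands of $HF^*(\Sigma\times S^1)$ are isomorphic, as rings, to the Seiberg--Witten--Floer rings of \cite{MW}. In families we describe only the extreme factor, and we do not treat higher rank.

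The proof of the presentation uses no gauge theory. It rests on a quantum Pieri rule for Brill--Noether classes, obtained by counting dimensions as Buch does for Grassmannians \cite{Bu}. The rule has the form of Baxter's equation for the periodic Toda chain \cite{PG}, which Nekrasov and Shatashvili \cite{NS} related to gauge theory with an equivariant parameter in place of $K$. The elliptic curve used for the splitting is the Seiberg--Witten curve, applied to $\Sigma\times S^2$ in the physics literature by Lozano and Mari\~no \cite{LM}.

Section 2 introduces the generating series and treats the classical ring. Section 3 describes rational curves in $M_\Sigma$, and Section 4 computes their contributions. The presentation is proved in Section 5, the splitting in Section 6, and the eigenvalue formula in Section 7. We assume $g\ge3$ until Section 8, which explains the one change needed for $g=2$.

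\section{Classical Chow ring of $M$}

We use rational Chow motives over $S$, with correspondences of all degrees, so that Tate twists are ignored. We need two facts.

\begin{itemize}
\item[(A)] We have $h(J)=\bigoplus_{i=0}^{2g}h^i$, where multiplication by $m$ acts on $h^i$ as $m^i$. Moreover $h(J)$ is the free commutative algebra on $h^1$ \cite{DM,Ku}. We call the corresponding components of a class on $J\times T$ its components of \emph{type} $i$.
\item[(B)] An endomorphism of a finite sum of motives $h(J^m)$ that acts as zero on the cohomology of a fibre is nilpotent. These motives are finite-dimensional by (A), so this is Kimura's theorem \cite{Ki}, in the categorical form of \cite[\S9]{AK}, applied modulo the nilpotent ideal $CH^{>0}(S)$.
\end{itemize}

Put $K=c_1(\omega_{C/S})$ and $\omega=[o]-\pi^*o^*[o]$. Let $\ell\in CH^1(C\times J)$ be the class of the Poincar\'e bundle, trivialised along $o$ and along the zero section. It has type one. Put $\theta=-\frac12\pi_*\ell^2$.

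The pull-back of $\ell$ by the Abel--Jacobi map is $\Delta-\omega_1-[o]_2\in CH^1(C\times C)$, the projector onto $\ker o^*\cap\ker\pi_*$. Hence $\ell$ identifies the dual of this summand of $h(C)$ with a summand of $h^1$, which is all of $h^1$ by (B).

By (A), pull-back by $(x,L)\mapsto(x,L(x-o))$ on $C\times J$ is $e^\partial$, for a derivation $\partial$ lowering type by one. For $v$ of type $i$ on $J\times T$,
\begin{equation}\label{der}
o^*\partial v=\pi_*\partial v=0,\qquad \pi_*(\ell\,\partial v)=iv,\qquad \pi_*\partial\ell=-2g .
\end{equation}
It suffices to check these on $h^1$, where they follow from the formula for the projector.

Let $U$ be a universal bundle on $C\times M$, twisted formally so that $c_1(U)=\omega$. Write
\[
\bb=-\tfrac14c_2(\End_0U)=\tfrac14\beta-\psi-\tfrac12\alpha\omega,\qquad \beta=4o^*\bb,\quad\alpha=-2\pi_*\bb .
\]
On a fibre these are the classes $\alpha,\beta,\psi$ of \cite{M1}. Let $J'$ be a second copy of $J$, whose Poincar\'e class we also call $\psi$, and put $\bA=h(J')[\alpha,\beta]$. Since $o^*\psi=\pi_*\psi=0$ on $C\times M$, fact (A) gives unique algebra morphisms
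\begin{equation}\label{kappa}
\bA\to h(M),\qquad \bA[q]\to(h(M)[q],*)
\end{equation}
respecting $\alpha,\beta,\psi,q$. They preserve degrees if a class of codimension $p$ and type $i$ on $J'$ is given degree $p+i$.

Let $Y=X^2+\cdots\in\QQ[b,q,K]((X^{-1}))$ be the solution of
\begin{equation}\label{ric}
Y(X)+q^2/Y(X+K)=X^2-b .
\end{equation}
There is a unique series $F=(2X+K)\log X-2X+O(X^{-1})$ with
\[
F'=\frac{K\partial_X}{1-e^{-K\partial_X}}\log Y,\qquad\text{so that}\qquad F(X)-F(X-K)=K\log Y(X).
\]
For $n\in\ZZ$ and a variable $y$, put $X_n=y+\ell+(\frac12-n)\omega$. Substituting $b=\bb$, define
\[
D_n(y)=\exp\pi_*F(X_n)=y^{2g-1-2n}(1+O(y^{-1})),\qquad
\bar D_n(y)=q^{1-2n}\iota^*D_{1-n}(-y),
\]
where $\iota$ is inversion on $J$. The coefficients of $D_n$ lie in $CH^*(J\times J')[\alpha,\beta,q]$. We write $\Res$ for the coefficient of $y^{-1}$, and set
\[
R_j=\Res y^j(D_0+\bar D_0),\qquad j\ge0 .
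\]
The ideal $\cR\subset A^*(J')[\alpha,\beta,q]$ consists of the finite sums $\sum_j\int_J\xi_jR_j$ with $\xi_j\in A^*(J\times J')[\alpha,\beta,q]$.

Finally, let $t_\pm$ denote pull-back by the map $C\times J\to J$, $(x,L)\mapsto L(\pm(x-o))$, followed by the substitution $y\mapsto y\pm[o]$.

\begin{lem}\label{baxter}
Both $D_n$ and $\bar D_n$ satisfy
\begin{equation}\label{B}
(X_n^2-\bb)D_n=t_+D_{n-1}+q^2t_-D_{n+1}.
\end{equation}
\end{lem}

\begin{proof}
On $C\times C\times J$ we have $t_\pm X_{n\mp1}=X_n\pm\Delta$. As $\Delta^2=-K\Delta$,
\[
F(X+\Delta)-F(X)=\Delta\log Y(X),\qquad F(X-\Delta)-F(X)=-\Delta\log Y(X+K).
\]
Thus $t_+D_{n-1}=Y(X_n)D_n$ and $t_-D_{n+1}=D_n/Y(X_n+K)$, and \eqref{ric} gives \eqref{B}. Applying $\iota^*$ and $y\mapsto-y$ takes $X_{1-n}$ to $-X_n$ and exchanges $t_+$ with $t_-$. This proves the claim for $\bar D_n$.
\end{proof}

Identify $\mathrm{Pic}^{1-n}$ with $J$ by means of $o$. Let $N_n\to J\times M$ be the space of triples $(L,E,[\varphi])$ with $\deg L=1-n$ and $0\ne\varphi\colon L\to E$. It is empty for $n\le0$. The map $\End_0E\to E\otimes L^{-1}$ induced by $\varphi$ is generically onto, hence onto on $H^1$. So $N_n$ is smooth over $J$, of the expected relative dimension $g-3+2n$.

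If $\cL\to U$ is the universal map, then $c_1(\cL)-\frac12c_1(U)=X_n$, with $y$ now a divisor class on $N_n$. Let $w_{n,j}\in CH^{2g-2n+j}(J\times M)$ be the push-forward of $y^j$, and put $w_n=\sum_{j\ge0}w_{n,j}y^{-j-1}$.

\begin{lem}\label{class}
For the classical product and $q=0$, we have $w_{n,j}=\Res y^jD_n$.
\end{lem}

\begin{proof}
Consider a two-term complex of rank $\chi$ with virtual Chern roots $e_a$, and suppose that the space of lines in its $H^0$ has the expected dimension. By the projective bundle formula, $c_1(\cO(-1))^j$ pushes forward to
\begin{equation}\label{push}
(-1)^{\chi-1}\Res y^j\prod_a(y-e_a)^{-1}.
\end{equation}
The complex $R\pi_*(U\otimes L^{-1})$ has odd rank. By Grothendieck--Riemann--Roch, its product $\prod(y-e_a)^{-1}$ is $\exp\pi_*F(X_n)$ with $Y=X^2-\bb$.
\end{proof}

\begin{prop}\label{classical}
$A^*(M)=A^*(J')[\alpha,\beta,q]/(\cR,q)$.
\end{prop}

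\begin{proof}
For $n\ge1$, the locus in $N_n$ where $\varphi$ has no zeros is open in a projective bundle of extensions over $J$, with relative hyperplane class $2y$. Its complement is the image of $C\times N_{n-1}$. By induction on $n$ and Lemma \ref{class}, every class on $M\times T$ pushed forward from $N_n\times T$ comes from $\bA$. For $n\ge g$ the map $N_n\to M$ is onto, so this holds for every class on $M\times T$. Apply it to the diagonal, with $T=M$. We find that $\bA\to h(M)$ has a section.

Give $\alpha$, $\beta$ and $h^i(J')$ the weights $2$, $4$ and $3i$. For large $\nu$ the section lands in the part $\bA^{\le\nu}$ of weight at most $\nu$. Let $\mathcal K\subset\bA^{\le\nu}$ be the kernel, which is a direct summand.

Since $\pi_*$ kills $1,\ell,\psi$, the component of $R_j|_{q=0}$ of type $i$ on $J$ has weight at most $4g+2j-i$. In the cohomology of a fibre it has exactly this weight. These components vanish on $J\times M$, because $N_0$ is empty. So their multiples of weight at most $\nu$ define a morphism $\rho\colon\mathcal V\to\mathcal K$, where $\mathcal V$ is a finite sum of motives $h^{i'}\otimes(h^i)^\vee$.

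On a fibre the $R_j|_{q=0}$ are, by Serre duality, the Mumford relations. These generate the kernel of $\QQ[\alpha,\beta]\otimes\bigwedge(\psi_i)\to H^*(M_\Sigma)$ \cite{Kir,Za}. Hence $\rho$ has an $\mathrm{Sp}(2g)$-equivariant right inverse on the cohomology of a fibre. By invariant theory this inverse is given by polynomials in the classes $\pi_*(\ell_a\ell_{a'})$ on powers of $J$, so it lifts to a morphism $\rho'$ of motives. By (B), $\rho\rho'$ is invertible on $\mathcal K$. Thus $\rho$ is split surjective, and we conclude by applying $A^*$.
\end{proof}

\section{Rational curves in $M_\Sigma$}

Put $s(L)=1-2\deg L$. Let $f\colon\PP^1\to M_\Sigma$ have degree $d>0$ with respect to $\alpha$, and let $G$ be the corresponding bundle on $\Sigma\times\PP^1$. Then $4c_2(G)-c_1(G)^2=2d$. We twist $G$ so that its restriction to a general $x\times\PP^1$ is $\cO(a)\oplus\cO$ with $a\ge0$, and call $f$ \emph{balanced} if $a=0$. The following description is well known; compare \cite{NR,Ca} and \cite[\S3]{M1}.

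\begin{lem}\label{curves}
\begin{enumerate}
\item If $f$ is balanced, then $d$ is even. There are a bundle $E''$ and a divisor $D>0$, with $\deg D\le d/2$, such that every $G_t$ contains $E''$ with determinant divisor $D$. The bundle $G$ is trivial on $x\times\PP^1$ for $x\notin D$.
\item If $f$ is balanced and $d=2$, then $D$ is a point $x$ and $E''$ is stable. The map $f$ is the Hecke curve parametrising all $E\supset E''$ with quotient $\cO_x$.
\item If $f$ is unbalanced, some $L_1$ with $1\le s(L_1)\le d$ maps nontrivially to every $G_t$. If $d=1$, then $f$ lifts uniquely to a line in a fibre of the $\PP^{g-1}$-bundle $N_1\to J$.
\end{enumerate}
\end{lem}

\begin{proof}
If $f$ is balanced, let $E''$ be the direct image of $G$ on $\Sigma$. The evaluation map is an isomorphism over an open subset of $\Sigma$, so its determinant vanishes on some $D\times\PP^1$. Riemann--Roch gives $d/2=c_2(G)=\deg D+\operatorname{length}R^1$. For $d=2$ the cokernel of evaluation is therefore $\cO_{x\times\PP^1}(-1)$, which describes the Hecke curve. A subbundle of $E''$ of degree $\ge0$ would destabilise one of its members.

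If $f$ is unbalanced, the relative Harder--Narasimhan filtration gives
\[
0\to L_1\boxtimes\cO(a)\to G\to\Lambda L_1^{-1}\otimes I_Z\to0,
\]
with $Z$ finite. Then $d=a\,s(L_1)+2\operatorname{length}Z$, and $s(L_1)\ge1$ by stability. This gives (3).
\end{proof}

By (1), the points joined to a given point by a balanced curve of degree $d$ form a set of dimension at most $3d/2$. Indeed, the subsheaf $E''$ depends on $2\deg D$ parameters, and the new bundle on $\deg D$ more.

Fix $n\ge1$ and put $s=2n-1$. Let $B_d\subset J\times M$ be the set of pairs $(L,E)$, with $s(L)=s$, such that $\Hom(L',E)\ne0$ for some
\begin{equation}\label{Lprime}
L'=L(D_1-D_2)\quad\text{or}\quad L'=\Lambda L^{-1}(D_1-D_2),\qquad D_1,D_2\ge0,
\end{equation}
satisfying $s(L')+\deg(D_1+D_2)\le(s+3d)/2$. This set is closed. For fixed $L'$ the bundles $E$ depend on at most $g-2+s(L')$ parameters, so
\begin{equation}\label{dimB}
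\dim B_d\le\dim J+g-2+\lfloor(s+3d)/2\rfloor .
\end{equation}

\begin{lem}\label{chain}
Suppose that $\Hom(L,E_1)\neq0$. Suppose that $E_1$ is joined to $E_2$ by a chain of rational curves of total degree at most $d$, at least one of them unbalanced. Then $(L,E_2)\in B_d$.
\end{lem}

\begin{proof}
We carry along the chain a line bundle $L'$ of the form \eqref{Lprime} mapping nontrivially to the current bundle. Put $e=\deg(D_1+D_2)$. On a balanced curve we replace $L'$ by $L'(-D)$, and on an unbalanced one by $L_1$.

In the second case $L'$ and $L_1$ map to one stable bundle. Either $L'\otimes L_1\to\Lambda$ is nonzero, or they have a common saturation, of degree $\le0$. Either way $e$ grows by at most $(s(L')+s(L_1))/2$.

So at each step $e+s(L')/2$ grows by at most the degree of the curve, and at the end $e+s(L')/2\le s/2+d$. Counting from the last unbalanced curve, we also have $s(L')\le d$ at the end.
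\end{proof}

\section{Computation of the quantum corrections}

Fix $0\le j\le n-1$. We compute the classes $\Phi_d(\bb,w_{n,j})$ on $C\times J\times M$. In this section $\equiv$ means equality if $j\le n-2$. If $j=n-1$, it means equality modulo classes pulled back from $J\times M$.

The class $w_{n,j}$ has dimension $m=\dim J+g-2+s-j$, and $\Phi_d(\bb,w_{n,j})$ has dimension $m+2d-1$. By \eqref{dimB},
\[
\dim(C\times B_d)\le m+\lfloor(3d+1)/2\rfloor-(n-1-j).
\]
For $d\ge2$ this is at most $m+2d-1$, and smaller if $j\le n-2$. Hence
\begin{equation}\label{negl}
\text{for $d\ge2$, a cycle of dimension $m+2d-1$ on $C\times B_d$ is $\equiv0$.}
\end{equation}

Let $\mathcal K_d\in CH_*(C\times\Mb_{0,2}(M/S,d))$ be the push-forward of $ev_3^*\bb$, capped with the virtual class, under the map forgetting the third point. Then
\[
\Phi_d(\bb,w_{n,j})=ev_{2*}(ev_1^*w_{n,j}\cap\mathcal K_d).
\]
Consider the open set of pairs $(x,f)$ for which $f^*\End_0U_x$ is trivial. Over it $ev_3^*\bb$ is a pull-back, and so is the virtual class. Thus $\mathcal K_d$ is supported on the complement of this set.

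\begin{lem}\label{d3}
$\Phi_d(\bb,w_{n,j})\equiv0$ for $d\ge3$.
\end{lem}

\begin{proof}
Represent $w_{n,j}$ by a cycle in the image of $N_n$. In a stable map, consider the chain of components joining the two marked points. If it contains an unbalanced curve, the map contributes inside $C\times B_d$, by Lemma \ref{chain}.

Otherwise the chain has even degree $d'\le d$, and it contributes inside a set of dimension at most $m+3d'/2+1$. This is less than $m+2d-1$ unless $d=d'=4$. In that case the support of $\mathcal K_d$ forces $x$ to lie in one of the divisors $D$, so the dimension is at most $m+6<m+7$. Now use \eqref{negl}.
\end{proof}

\begin{lem}\label{d2}
$\Phi_2(\bb,w_{n,j})\equiv-\Res y^jt_-w_{n+1}$.
\end{lem}

\begin{proof}
By \eqref{negl} we may work over the complement of $B_2$. There only Hecke curves occur, by Lemma \ref{chain}. (If the marked points have the same image, apply that lemma to a component through it.)

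For a Hecke curve, $H^1(f^*T_{M/S}(-1))$ is dual to $H^0(\End_0G\otimes K_\Sigma(-1))=0$. So the stack $\mathcal H$ of two-pointed Hecke curves is unobstructed, and $ev_1$ is smooth on it. By Lemma \ref{curves}, $\mathcal H$ is the smooth variety of diagrams $E_1\supset E''\subset E_2$, with $E''$ stable and both quotients equal to $\cO_x$ for one point $x$.

On $C\times\mathcal H$ the divisor class $\mathcal K_2$ is supported on the graph $\Delta$ of $x$. Its degree on the fibres of $C$ is $-1$, because $\pi_*\bb=-\alpha/2$. Hence $\mathcal K_2=-\Delta$.

A map $L\to E_1$ induces $\varphi'\colon L(-x)\to E''\to E_2$. This defines
\[
\mathcal H\times_MN_n\to C\times N_{n+1},
\]
a morphism between varieties of the same dimension, proper over the complement of $B_2$. It is bijective over the dense open set where $\varphi'(x)\ne0$. Indeed, $E''$ is then determined by the line $\varphi'(x)$, and $E_1=E''+\varphi'(L)$.

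It remains to see that this $E''$ is stable. Otherwise it has a subbundle $L_1$ of degree zero. Then $L_1$ is $L(D-x)$ or $\Lambda L^{-1}(-D)$, with $D\ge0$ of degree $n$, so $(L,E_2)\in B_2$.

The class $y$ of $N_n$ is the pull-back of $y+[o]$ from $C\times N_{n+1}$. The projection formula finishes the proof.
\end{proof}

Write $p_J$ and $p_M$ for the projections of $N_1$. For $n\ge0$ let $z_n\in CH^*(J\times J)$ be the push-forward of $[J\times\Sym^nC]$ under $(L,D)\mapsto(L,\Lambda L^{-1}(-D))$, where $\deg L=1-n$. Letting $p_J$ map to the second factor, put
\[
\zeta_n=(-\tfrac12)^n\,p_{M*}p_J^*z_n\;y^{-n-1}.
\]

\begin{lem}\label{d1}
$\Phi_1(\bb,w_{n,j})\equiv\Res y^j(X_n^2\zeta_n-t_+\zeta_{n-1})$.
\end{lem}

\begin{proof}
Lines are unobstructed, since $H^0(\End_0G\otimes K_\Sigma(-2))=0$. By Lemma \ref{curves} they are the lines in the fibres of $p_J$. Denote the classes $y$ and $X_1$ of $N_1$ by $y'$ and $X'$, so that $p_M^*\bb=X'^2$.

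Let $X'_{(1)}$ and $X'_{(2)}$ be the values of $X'$ at two distinct points of a fibre. On the line joining them, $(X'-X'_{(1)})(X'-X'_{(2)})=0$. So $X'^2$ integrates to $\frac12(X'_{(1)}+X'_{(2)})$. The diagonal of $N_1\times_JN_1$ has codimension $g-1\ge2$. Therefore, with $Z=p_M^*w_{n,j}$,
\begin{equation}\label{lines}
\Phi_1(\bb,w_{n,j})=\tfrac12\,p_{M*}\bigl(X'\,p_J^*p_{J*}Z+p_J^*p_{J*}(X'Z)\bigr).
\end{equation}

On $N_1$ the bundle $U$ is an extension of $\Lambda L_1^{-1}$ by $L_1$. So the classical series $D_n$ factors there as $D'(y-y')D''(y+y')$. Here $D'$ and $D''$ are monic Laurent polynomials over $CH^*(J\times J)$, of degrees $g-n$ and $g-n-1$. By \eqref{push}, $\Res D''=(-1)^{n-g}z_n$.

Regard $y'$ as a variable, and compute $Z=\Res y^jD_n$ as the sum of the residues at $y=\pm y'$. The highest power of $y'$ comes from $y=-y'$, and we get
\[
Z=(-\tfrac12)^jz_n\,(2y')^{g-n+j}+\text{lower powers of }y'.
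\]
Recall that $2y'$ is the hyperplane class on the fibres $\PP^{g-1}$. For $j\le n-3$ both sides of the lemma vanish. For $j=n-2$ both equal $(-\frac12)^np_{M*}p_J^*z_n$.

For $j=n-1$ their difference is, modulo pull-backs from $J\times M$,
\[
(-\tfrac12)^{n-1}p_{M*}p_J^*\bigl((X_n-y+X'-y')z_n+t_+z_{n-1}\bigr).
\]
On $C\times J\times\Sym^nC$ the universal divisor has class $-(X_n-y+X'-y')$, up to a pull-back from $J\times\Sym^nC$. It pushes forward to $t_+z_{n-1}$. So the difference is $\equiv0$.
\end{proof}

\begin{prop}[Pieri rule]\label{pieri}
Put $\tilde w_n=w_n+q\zeta_n$ for $n\ge0$. For $0\le j\le n-1$,
\[
\Res y^j\bigl((X_n^2-\bb)*\tilde w_n-t_+\tilde w_{n-1}-q^2t_-\tilde w_{n+1}\bigr)\equiv0 .
\]
\end{prop}

\begin{proof}
The terms $\bb*\zeta_n$ and $t_-\zeta_{n+1}$ do not contribute to the residue. The coefficient of $q^0$ vanishes by Lemmas \ref{baxter} and \ref{class}. The other coefficients are covered by Lemmas \ref{d3}, \ref{d2} and \ref{d1}.
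\end{proof}

\section{Quantum Chow ring of $M$}

From now on $D_n$ is evaluated with the quantum product, through \eqref{kappa}. Both $D_n$ and $\tilde w_n$ solve \eqref{B}, the latter in a limited range. This is enough to compare them.

\begin{prop}\label{rigid}
In $CH^*(J\times M)[q]$ we have $\Res y^jD_n=\Res y^j\tilde w_n$ for $0\le j\le n$, and $R_j=0$ for all $j\ge0$.
\end{prop}

\begin{proof}
Consider the two families of classes
\begin{align*}
\text{(I)}\quad&u_{n,j}=\Res y^j(D_n-\tilde w_n), &&0\le j\le n,\\
\text{(II)}\quad&u_{n,j}=\Res y^j(D_n+\bar D_n), &&n\le0\le j .
\end{align*}
In both, $u_{n,j}$ has degree $2g-2n+j$. Give its component of type $i$ the weight $2(2g-2n+j)-i$. Family (I) has finitely many nonzero members, and the weights in (II) are positive. So a nonzero family has a nonzero component of least weight $\nu$. Let $v_{n,j}$ denote the components of weight $\nu$.

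Apply $\Res y^j$ to \eqref{B}, using Proposition \ref{pieri} in case (I), and take a component of fixed type. The terms involving components of the three highest weights are, in order,
\begin{gather*}
u_{n,j+2}-u_{n-1,j},\qquad\qquad 2\ell\,u_{n,j+1}-\partial u_{n-1,j},\\
(1-2n)\omega\,u_{n,j+1}+\ell^2u_{n,j}-\tfrac12\partial^2u_{n-1,j}+j[o]\,u_{n-1,j-1}.
\end{gather*}
All other terms involve components of lower weight. This includes the case $n=0$ of (II), since $q^2(D_1+\bar D_1)(y)=q\,\iota^*(D_0+\bar D_0)(-y)$.

Choose the type so that the first of these expressions has weight $\nu$. We get $v_{n,j+2}=v_{n-1,j}$, where $j\le n-2$ in case (I). So $v_{n,j}=v_k$ depends only on $k=2n-j$. It has type $i_k=4g-2k-\nu$.

Next give the second expression weight $\nu$ and apply $1-o^*$. Then give the third weight $\nu$ and apply $\pi_*$. By \eqref{der}, these operations remove the terms of higher weight, and they remove all pull-backs from $J\times M$. We obtain
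\begin{equation}\label{rec}
\partial v_{k-1}=2\ell\,v_k,\qquad(2g-k-i_k)\,v_k=2\theta\,v_{k+1}.
\end{equation}
For the second equation we used the first, which gives $\frac12\pi_*\partial^2v_{k-1}=(i_k-2g)v_k$. Equations \eqref{rec} hold for $k\ge1$ in case (I), and for $k\le-1$ in case (II).

In case (I), let $k$ be maximal with $v_k\ne0$. Then $\partial v_k=0$, so $i_k=0$ by \eqref{der}. If $k\ge1$, then \eqref{rec} forces $k=2g$, so $v_k$ has degree zero. This is impossible, since $u_{n,j}$ is divisible by $q$ by Lemma \ref{class}. So $k=0$ and $\nu=4g$, the largest weight in the family. Thus (I) vanishes, except possibly for the type zero part of $u_{0,0}$.

Now $\Res\tilde w_0=q\,\iota^*w_{1,0}=q\,\iota^*\Res D_1$. So the two families have the same member $u_{0,0}$, and it suffices to show that (II) vanishes.

Suppose it does not. For $k\le-1$ and $i_k\le2g$ we have $2g-k-i_k>0$, so \eqref{rec} shows that $v_0\ne0$. Hence $v_0$ has type zero, and is pulled back from $M$. From \eqref{rec} we get
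\[
(2g-1)v_{-1}=2\theta v_0,\qquad(2g-2)v_{-2}=2\theta v_{-1},\qquad 4v_{-2}=\pi_*(\ell\,\partial v_{-2})=-4\theta v_{-1}.
\]
So $\theta^2v_0=0$. Multiplying by $\theta^{g-2}$ and integrating over $J$ gives $v_0=0$, a contradiction.
\end{proof}

\begin{thm}\label{main}
Let $A^*$ be the rational Chow ring or rational cohomology. Then \eqref{kappa} induces an isomorphism
\[
A^*(J')[\alpha,\beta,q]/\cR\ \cong\ QA^*(M).
\]
That is, a complete set of relations is given by the condition that
\[
D_0(y)+q\,\iota^*D_1(-y)\quad\text{be a polynomial in }y .
\]
\end{thm}

\begin{proof}
The map is well defined by Proposition \ref{rigid}, and bijective modulo $q$ by Proposition \ref{classical}. Both sides are non-negatively graded, and the target has no $q$-torsion. As in \cite{ST}, induction on the degree shows that it is bijective.
\end{proof}

For one curve, in cohomology, the series can be summed. Put $b=\beta/4$ and $P=y^2-b$. Let $Y=y^2+\cdots$ solve $Y+q^2/Y=P$, and put $W=Y-q^2/Y$. Let $\gamma=\pi_*\psi^2$, which is the class $\gamma$ of \cite{M1}, and $\sigma=-\pi_*(\ell\psi)$.

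\begin{cor}\label{closed}
The relations of $QH^*(M_\Sigma)$ are generated by the components along $H^*(J)$ of the coefficients of negative powers of $y$ in $W^{g-1}(\mathcal E-q\mathcal E^{-1})$, where
\[
\mathcal E=Y^{1/2}\exp\Bigl(\frac{\alpha-\gamma\,\partial_b}2\int_\infty^y\frac{dy}W-\frac{2y\theta+\sigma}W\Bigr).
\]
\end{cor}

\begin{proof}
Here $K^2=0$, and \eqref{ric} gives $F'=\log Y+\frac K2W'/W$. Expanding to second order along $\Sigma$,
\[
\partial_y\log D_n=(g-1)\frac{W'}W+\frac{(1-2n)y+\alpha/2-2\theta}W-\frac P{2W^3}\,\pi_*(2y\ell+\psi)^2 .
\]
Integration gives $D_n=W^{g-1}Y^{-n}\mathcal E$, and hence $\bar D_0=-qW^{g-1}\mathcal E^{-1}$.
\end{proof}

\begin{ex}
For $g=3$ we get $6\int_JR_0=\alpha^3+5\alpha\beta+4\gamma-24q\alpha$. At $q=1$ this is the relation $Q^1_3$ of \cite{M1}.
\end{ex}

\section{Splitting into symmetric products}

In this section we fix one curve $\Sigma$, work in cohomology, and set $q=1$. The quantum product preserves $H^*(M_\Sigma;\ZZ)$, because $M_\Sigma$ is monotone \cite{RT,LT}.

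Let $O=\ZZ[\frac12][[\eta]]\otimes\bigwedge(\xi_1,\dots,\xi_{2g})$, with $\deg\eta=2$ and $\deg\xi_i=1$, and put $\vartheta=\sum_{i\le g}\xi_i\xi_{i+g}$. By Macdonald \cite{Mac}, $H^*(\Sym^d\Sigma;\ZZ[\frac12])$ is a torsion-free quotient $O/I_d$. For $0\le d\le g-1$ put
\[
\lambda_d=\eta^{g-1-d}e^{\vartheta/\eta}\in O[\eta^{-1}].
\]
Poincar\'e's formula says that $\int_{\Sym^d\Sigma}f$ is the coefficient of $\eta^{-1}\vartheta^g/g!$ in $\lambda_df$. By Poincar\'e duality,
\begin{equation}\label{Id}
I_d=\{f\in O:\lambda_df\in O\},
\end{equation}
and likewise with complex coefficients. We can therefore define
\[
V_d=O/(1+\lambda_d)I_d .
\]
Deformations of Macdonald's relations of this shape appear in \cite{BT,MW}.

\begin{lem}\label{Vd}
$V_d$ is free over $\ZZ[\frac12]$, of the same rank as $H^*(\Sym^d\Sigma)$.
\end{lem}

\begin{proof}
We have $(1+\lambda_d)^{-1}\in\eta^{-g}O$ and $\eta^{d+1}\in I_d$, so $V_d$ is a finite module. We compute its dimension over any field of characteristic $\ne2$. If $d<g-1$, multiplication by $1+\lambda_d$ does not change terms of lowest degree. If $d=g-1$, it is injective and preserves degrees. In both cases $(1+\lambda_d)I_d$ and $I_d$ have the same codimension.
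\end{proof}

Fix $k$ with $|k|\le g-1$, and put $d=g-1-|k|$. Let $\mu=1$ if $d$ is even and $\mu=\sqrt{-1}$ if $d$ is odd. We uniformise the curve $Y+Y^{-1}=y^2-b$ by $\CC^*/\eta^\ZZ$, for small $\eta$. Put
\[
r(z)=\mu\,\frac{1+z}{1-z}\prod_{m\ge1}\frac{(1+\eta^mz)(1+\eta^m/z)}{(1-\eta^mz)(1-\eta^m/z)},\qquad
\varpi=\frac1{2\mu}\prod_{m\ge1}\Bigl(\frac{1-\eta^m}{1+\eta^m}\Bigr)^2 .
\]
Then $r(\eta z)=r(1/z)=-r(z)$ and $r(z)r(-z)=\mu^2$. Put $Y=r^2$ and $y=\varpi^{-1}z\partial_z\log r$, so that $y/r\to1$ as $z\to1$.

The elliptic function $y^2-Y-Y^{-1}$ is invariant under $z\mapsto1/z$ and $z\mapsto-z$, and has no double pole. Hence it is a constant $b(\eta)$. Evaluating at $z=\eta^{1/2}$, where $y=0$, and differentiating the equation of the curve, we get
\[
b(\eta)=-\mu^2(2+64\eta+\cdots)\in\ZZ[[\eta]],\qquad dy/W=\varpi\,dz/z .
\]

Let $R=\ZZ[\frac12,e^{\pi i/4}]$. Let $\pm$ be the sign of $k$, with $+$ for $k=0$. Choose a unit $c\in R[[\eta]]$ with $c^2=\pm b'(\eta)/\varpi$. Consider the substitution
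\begin{equation}\label{subst}
\beta=4b(\eta),\qquad\psi_i=c\,\xi_i,\qquad\alpha=(2k+\gamma\,\partial_b\varpi)/\varpi,
\end{equation}
where $\partial_b=b'(\eta)^{-1}\partial_\eta$. It is defined over $R$.

\begin{prop}\label{overC}
The substitutions \eqref{subst} induce an isomorphism
\[
QH^*(M_\Sigma;\CC)\to\prod_{|k|\le g-1}V_{g-1-|k|}\otimes\CC .
\]
\end{prop}

\begin{proof}
Under \eqref{subst}, the series $\mathcal E$ becomes the expansion at $z=1$ of
\begin{equation}\label{E}
\mathcal E(z)=r\,z^k\exp\Bigl(-\frac{\gamma\varpi}2\,\partial_b\log z-\frac{2y\theta+\sigma}W\Bigr),
\end{equation}
where $\partial_b$ is taken at fixed $y$. This function is meromorphic on $\CC^*$. By the choice of $c$, it satisfies $\mathcal E(\eta z)=-\lambda_d^{\pm1}\mathcal E(z)$.

Put $\Omega=y^jW^{g-1}\mathcal E\,dy=\varpi y^jW^g\mathcal E\,dz/z$. The involution $z\mapsto-1/z$ fixes $y$. By the choice of $\mu$, it takes $W^{g-1}\mathcal E$ to $-W^{g-1}\mathcal E^{-1}$. So $-R_j$ is the sum of the residues of $\Omega$ at $z=\pm1$.

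For $\eta\ne0$ the zeros of $W$ are simple, and $y\ne0$ at them. Near such a zero, $\partial_b\int dy/W$ differs from $-1/(2yW)$ by a holomorphic function. So the exponent in \eqref{E} is $\pi_*(2y\ell+\psi)^2/(4yW)$ plus a holomorphic function. The $(g+1)$-st power of this numerator vanishes, so $W^g\mathcal E$ is holomorphic there. Thus $\Omega$ has poles only on $\pm\eta^\ZZ$.

Let $f_+$ and $f_-$ be the integrals of $\Omega$ over $|z|=2$ and $|z|=\frac12$. Both are holomorphic at $\eta=0$, and $R_j$ is a constant multiple of $f_+-f_-$. There is no pole in $2|\eta|\le|z|\le\frac12$, so $f_-=-\lambda_d^{\pm1}f_+$. By \eqref{Id}, the components of $R_j$ along $H^*(J)$ lie in $(1+\lambda_d)I_d$.

We obtain a surjection from $QH^*(M_\Sigma;\CC)$ onto the local ring $V_d\otimes\CC$, with
\begin{equation}\label{points}
(\alpha,\beta)=(4\mu k,-8\mu^2)
\end{equation}
in the residue field. These points are distinct, so the map to the product is onto. By Lemma \ref{Vd} the product has dimension $\sum_{m<g}\binom{2g}m(g-m)^2=4^{g-1}g$. This is the total Betti number of $M_\Sigma$ \cite{AB}.
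\end{proof}

\begin{thm}\label{split}
The substitutions \eqref{subst} induce an $\mathrm{Sp}(2g,\ZZ)$-equivariant ring isomorphism
\[
QH^*(M_\Sigma;R)\cong\prod_{|k|\le g-1}V_{g-1-|k|}\otimes R,\qquad R=\ZZ[\tfrac12,e^{\pi i/4}].
\]
The idempotent of a factor with $k\ne0$ is not integral at $2$.
\end{thm}

\begin{proof}
By Proposition \ref{overC}, the left side $H$ and the right side $V$ are subrings of one complex algebra. Write $y^{2g-1}\sum_m\delta_my^{-m}$ for the type zero part of $D_0$. Then $\delta_m$ is a polynomial in $\alpha,\beta,\gamma,q$ whose highest term in $\alpha$ is $(-\alpha/2)^m/m!$.

Its classical value $\delta_m^{cl}$ is a Chern class of an index bundle, twisted by a multiple of $\alpha/2$. The classes $\alpha,\beta,\psi_i,\delta_m^{cl}$ generate the torsion-free ring $H^*(M_\Sigma;\ZZ[\frac12])$; see \cite[\S9]{AB} and \cite[\S2]{SS}.

We first show that $H$ contains the idempotents. Its elements take values in $R$ at the points \eqref{points}, because $H$ is finite over the integrally closed ring $R$. Written as a quantum polynomial, $\delta_m^{cl}\in H$ is $\delta_m$ plus terms of lower degree.

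List the indices of one parity as $k=k_0+2a$, with $0\le a\le a_0$. The value of $\delta^{cl}_m$ at these points is a polynomial in $a$ of degree $m$, whose leading coefficient is a unit of $R$ divided by $m!$. For $m\le a_0$, finite differences express it as an $R$-linear combination of $\binom a0,\dots,\binom am$, with last coefficient a unit. So these values span all $R$-valued functions of $a$.

The class $\beta$ separates the two parities. Hence $H\to R^{2g-1}$ is onto. Its kernel is nilpotent, so the idempotents lift to $H$. Each factor of $V$ is generated over $R$ by $\beta$ and the $\psi_i$, since $b'(0)$ and $c$ are units. Therefore $V\subset H$.

Conversely, $1/y$ is $z-1$ times a unit of $R[[\eta,z-1]]$, so $z\in R[[\eta,y^{-1}]]$. The divided powers of $\gamma/2$ are integral. Formula \eqref{E} now shows that $\delta_m\in V$, and \eqref{subst} shows that $\alpha,\beta,\psi_i\in V$. So every element of $H$ has the same component of highest cohomological degree as some element of $V$. Since $V\subset H$, induction on that degree gives $V=H$. Equivariance is clear from \eqref{subst}.

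For the last claim, multiplication by $(-1)^m$ on $H^{2m}$ is an automorphism of the even part of the quantum ring. It exchanges the idempotents $e_k$ and $e_{-k}$, and is the identity modulo $2$. If $e_k$ were integral at $2$ and $k\neq0$, then $e_k=e_k(e_k-e_{-k})$ would be divisible by $2$. Being idempotent, it would be divisible by every power of $2$, hence zero.
\end{proof}

\begin{cor}\label{SW}
For $0<|k|\le g-1$, the $k$-th local factor of $HF^*(\Sigma\times S^1;\CC)$ is isomorphic to the Seiberg--Witten--Floer ring of $\Sigma\times S^1$ for the spin$^c$ structure with $c_1=2k\,\mathrm{P.D.}[S^1]$.
\end{cor}

\begin{proof}
By \cite[Corollary 21]{M1} and Proposition \ref{overC}, the factor is $V_d\otimes\CC$. Since $\lambda_d$ has positive degree, rescaling the generators replaces $1+\lambda_d$ by $1-\lambda_d$.

In \cite[Theorems 1.7 and 1.8]{MW} the Seiberg--Witten--Floer ring is shown to have the dimension of $H^*(\Sym^d\Sigma)$. Its relations are generated by some elements of degree above $2d$, and by the symplectic transforms of $\xi_1\cdots\xi_{d+1}$ and of explicit elements $\xi_1\cdots\xi_m\tilde{\mathcal R}^g_m$, $m\le d$. Expanding shows that each of the latter is the average of
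\[
(1-\lambda_d)\,\xi_1\cdots\xi_m\,\eta^e\prod_{i\in I}(\eta-\xi_i\xi_{i+g})
\]
over $I\subset\{m+1,\dots,g\}$ with $m+e+2|I|=d+1$ and $e\in\{0,1\}$. By \eqref{Id} these lie in $(1-\lambda_d)I_d$. So do the other relations $f$, because $\lambda_d^af\in I_d$ for all $a\ge0$. This gives a surjection between rings of equal dimension.
\end{proof}

\section{The largest eigenvalue in families}

We return to a family $C\to S$ and to Chow rings, and keep $q=1$. Put $b=-E$ in \eqref{ric} and solve order by order in $K$, starting from $Y=1-X+\cdots$ at $K=0$. Each step requires one division by $X$. So there is a unique series
\[
E(K)=2+K+\tfrac1{16}K^2-\tfrac1{256}K^3+\cdots
\]
for which the solution lies in $\QQ[[X,K]]$. After a Fourier transform, $E$ is the perturbation series for the ground state energy of the Mathieu operator $-K^2\partial_t^2+2\cosh t$.

\begin{thm}\label{top}
The algebra $(h(M),*)$ has a factor equal to the unit motive, on which
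\[
\bb=-E(K)\pmod{CH^{\ge g}(C)}.
\]
In particular, with $\kappa_m=\pi_*K^{m+1}$, on this factor
\[
\alpha=4(g-1)+\tfrac18\kappa_1-\tfrac1{128}\kappa_2+\cdots\pmod{CH^{\ge g-1}(S)}.
\]
\end{thm}

\begin{proof}
On a fibre the factor $k=g-1$ is one-dimensional, and its idempotent is a polynomial in $\alpha$. Fact (B) applies to $h(M)$, by the proof of Proposition \ref{classical}. So this idempotent lifts to some $e\in CH^*(M)$. The class $\int_Me$ is invertible, so the unit motive splits off $e*h(M)$, and the complement vanishes by (B).

From now on $\bb\in CH^*(C)$ denotes the image in this factor. Put $\epsilon=\bb+E(K)$. By \eqref{points}, $\epsilon$ and $\pi_*\epsilon$ have no terms of codimension zero.

Expand $F$ in powers of $K$ and $b+2$. The coefficients of $F'$, except the first, are rational in $X$ and $W=X\sqrt{X^2+4}$, with poles only where $W=0$. So all coefficients of $F$ continue analytically along either real half-axis towards $X=0$.

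Near $X=0$ give $X,K,b+2$ the weights $1,2,2$. Rescaling \eqref{ric} shows that all terms of $\log Y$, and so of $F'$, have weight at least one. Their common part $T$ of weight one satisfies $T^2-KT'=X^2-(b+2)$. Therefore
\[
T=-X+\frac\epsilon{2X}+\cdots\quad(X<0),\qquad T=X+\frac{2K-\epsilon}{2X}+\cdots\quad(X>0),
\]
up to terms of higher weight. On the negative half-axis the residue $\mathfrak a$ of $F'$ vanishes when $\epsilon=0$, by the definition of $E$. So $\mathfrak a$ is $\epsilon$ times a unit.

Give $y$ weight one and $\log y$ weight zero. Give a class of codimension $p$ and type $i$ on $J$ the weight $2p-i$. Let $y\to0$ through negative values. Then $D_1(-y)$ is $y^{2g-2}$ times terms of weight $\ge0$. By Theorem \ref{main}, $D_0$ is thus a power series in $y$ modulo weight $\ge2g-2$.

All terms of $\log D_0=\pi_*F(X_0)$ have weight $\ge0$. It follows that its singular part, which is a polynomial in $y^{-1}$ and $\log y$, vanishes in weights below $2g-2$. Look at the coefficient of $\log y$, and at the type $m$ coefficient of $y^{-m}$ for $m=1,2$. For the part $\mathfrak a_p$ of codimension $p<g$ they give
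\[
\pi_*\mathfrak a_p=\pi_*(\ell\,\mathfrak a_p)=\pi_*(\ell^2\mathfrak a_p)=0 .
\]
By the first two equations $\mathfrak a_p$ is pulled back from $S$. The third then reads $\theta\,\mathfrak a_p=0$, so $\mathfrak a_p=0$. Hence $\epsilon\in CH^{\ge g}(C)$.
\end{proof}

\section{The case $g=2$}

The hypothesis $g\ge3$ entered our arguments only through \eqref{lines}. For $g=2$ the diagonal of $N_1\times_JN_1$ is a divisor. Restriction to a fibre $\PP^1\times\PP^1$ shows that it occurs in the integral of $X'^2$ with coefficient $-\frac14$. The map $p_M$ has degree four, so the right side of \eqref{lines} computes $\Phi_1(\bb,w_{n,j})+w_{n,j}$.

All the results therefore hold for $g=2$, once $\bb$ is replaced by $\bb+q$ in the quantum ring. Equivalently, $\beta$ is replaced by $\beta+4q$. This is the correction found in \cite[Example 24]{M1}, which also supplies the comparison with $HF^*(\Sigma\times S^1)$ needed in Corollary \ref{SW}.

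\begin{ex}
For one curve of genus two, $2\int_JR_0=\alpha^2+\beta-8q$. In the middle factor $V_1$ we have $\eta=0$, and \eqref{subst} gives $\beta=8$ and $\alpha=-\gamma/16$. This agrees with the relations $\alpha^2+\beta-8$, $(\beta+8)\alpha+\gamma$ and $\alpha\gamma$ of \cite{Do,M1}.
\end{ex}

\end{document}
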